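\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\DL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}[1]{\llbracket #1\rrbracket}

\title{The half-space Airy sheet as a function of the half-space Airy line ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two families of scaling limits have been constructed for half-space models in the Kardar--Parisi--Zhang universality class: the half-space Airy line ensembles and the half-space directed landscapes. We prove that the half-space Airy sheet, the increment of the landscape over a unit time interval, is an explicit deterministic function of a single half-space Airy line ensemble. It is obtained by reflecting the ensemble across the boundary and solving a last passage problem through the reflected curves. The formulas are the same for every boundary parameter, including the pinned case.

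We also show that the line ensembles of symmetrized geometric and exponential last passage percolation converge jointly on the two sides of the diagonal, where they become mirror images, and that half-space geometric last passage percolation converges to the half-space directed landscape.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{S1}

The full-space Kardar--Parisi--Zhang (KPZ) universality class is organized around two limiting objects. One is the Airy line ensemble \cite{CH}, which has explicit distributions and a Brownian resampling property. The other is the directed landscape \cite{DOV}, which records all last passage values simultaneously. Dauvergne, Ortmann and Vir\'ag \cite{DOV} connected them by expressing the Airy sheet, the building block of the landscape, through last passage percolation (LPP) across the Airy line ensemble. This description underlies many proofs of convergence to the landscape, see for example \cite{DV,Wu}.

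In half-space models the boundary produces a phase transition \cite{BR,BBCS}, and both objects acquire a parameter. Dimitrov and Yang \cite{DY} constructed the critical half-space Airy line ensembles, and Dimitrov, Serio and Yang \cite{DSY} constructed the pinned one. The half-space directed landscapes were constructed by Dauvergne and Zhang \cite{DZ}, by a method based on the half-space KPZ fixed point \cite{Zha} that does not involve line ensembles. The introduction of \cite{DZ} raises the possibility of a description in the style of \cite{DOV}, and names the lack of translation invariance and the boundary behavior among the obstacles. The closest result is due to Syed \cite{Sy}. Using convergence of full-space models and estimates on geodesic watermelons, that paper obtains at criticality a coupling of the half-space Airy sheet with a \emph{pair} of half-space Airy line ensembles.

{\bf Our main goal is to show that one half-space Airy line ensemble determines the half-space Airy sheet, for every value of the boundary parameter.} Since the landscape is assembled from independent sheets, this describes its law entirely in terms of the ensembles of \cite{DY,DSY}.

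\subsection{The half-space line ensembles and directed landscapes}\label{S11}

Throughout, $\varpi\in\R\cup\{\infty\}$ is fixed and $\II{a,b}=[a,b]\cap\mathbb Z$. Weak convergence of random functions is denoted by $\Rightarrow$ and refers to uniform convergence over compact sets.

\begin{definition}\label{D.A}
Let $\mathcal A^{\mathrm{hs};\varpi}$ be the half-space Airy line ensemble on $[0,\infty)$, from \cite{DY} if $\varpi\in\R$ and from \cite{DSY} if $\varpi=\infty$. The \emph{reflected ensemble} is
\[
\A_k(u)=\mathcal A^{\mathrm{hs};\varpi}_k(|u|)-u^2,\qquad k\ge1,\ u\in\R .
\]
For a sequence $f$ of continuous functions and $u\le v$, the \emph{last passage value} across $f$ is
\begin{equation}\label{E.LPP}
f[(u,k)\to(v,1)]=f_1(v)-f_k(u)-\min_{u\le u_{k-1}\le\dots\le u_1\le v}\ \sum_{r=1}^{k-1}\big(f_r(u_r)-f_{r+1}(u_r)\big).
\end{equation}
This is the largest total increment of a path that moves to the right and climbs from curve $k$ to curve $1$.
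\end{definition}

We use two structural properties of these ensembles. First, $2^{-1/2}\A$ has the Brownian Gibbs property on $(0,\infty)$, by \cite[Lemma 2.9]{DY} and \cite[Theorem 1.20]{DSY}. Second, if $\Lambda_0<\Lambda_1<\cdots$ are the eigenvalues of the stochastic Airy operator with $\beta=4$, then \cite[Theorem 1.26]{DSY} states that
\begin{equation}\label{E.Origin}
(\A_1(0),\A_2(0),\dots)\overset d=-2^{2/3}(\Lambda_0,\Lambda_0,\Lambda_1,\Lambda_1,\dots)\qquad\text{when }\varpi=\infty .
\end{equation}

\begin{definition}\label{D.Models}
Let $w=(w_{i,j})_{i,j\in\mathbb Z}$ be a symmetric array whose entries with $i\ge j$ are independent. We consider two models, with a large parameter $N$.
\begin{itemize}
\item \emph{Geometric.} Fix $q\in(0,1)$ and put $\mu=\frac q{1-q}$, $\tau=\frac{2(1+q)^{2/3}}{q^{1/3}}$, $\chi=\frac{q^{1/3}(1+q)^{1/3}}{1-q}$. The weights are $\mathrm{Geom}(q^2)$ off the diagonal and $\mathrm{Geom}(cq)$ on it, where $\mathrm{Geom}(p)$ gives mass $(1-p)p^m$ to $m\ge0$. Here $c=1-\varpi\chi^{-1}N^{-1/3}$ if $\varpi\in\R$, and $c\in[0,1)$ is fixed if $\varpi=\infty$.
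\item \emph{Exponential.} Put $\mu=2$, $\tau=2^{5/3}$, $\chi=2^{4/3}$. The weights are exponential, of rate $1$ off the diagonal and of rate $\alpha$ on it. Here $\alpha=\frac12+\varpi\chi^{-1}N^{-1/3}$ if $\varpi\in\R$, and $\alpha>\frac12$ is fixed if $\varpi=\infty$.
\end{itemize}
\end{definition}

The vertex $(i,j)$ lies in column $i$ and row $j$. Let $w[p\to v]$ be the largest weight of an up-right path from $p$ to $v$. When $p$ and $v$ lie in $\{i\ge j\}$, folding across the diagonal shows that paths may be confined to this half-plane. Let $G_k(m,n)$ be the largest weight of a union of $k$ up-right paths in $\II{1,m}\times\II{1,n}$, and put $\lambda_k=G_k-G_{k-1}$. With $\bar u=\lfloor\tau N^{2/3}u\rfloor$ and $(u,s)_N=(\lfloor sN\rfloor+\bar u,\lfloor sN\rfloor)$, define
\begin{align*}
\A^N_k(u)&=\chi^{-1}N^{-1/3}\big(\lambda_k(N+\bar u,N)-\mu(2N+\bar u)\big),\\
\DL^N(x,r;y,s)&=\chi^{-1}N^{-1/3}\big(w[(x,r)_N+(1,1)\to(y,s)_N]-\mu\,|(y,s)_N-(x,r)_N|_1\big),
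\end{align*}
and $\Sh^N(x,y)=\DL^N(x,0;y,1)$ for $x\ge0$ and $y\in\R$.

By \cite[Theorem 1.1]{DZ}, in the exponential model $\DL^N$ converges weakly on
\[
\mathbb H^2_\uparrow=\{(x,r;y,s):x,y\ge0,\ r<s\}
\]
to a continuous limit $\DL$. This is the \emph{half-space directed landscape}, with parameter $\rho=-\varpi$ in the notation of \cite{DZ}. The function $\DL(\cdot,0;\cdot,1)$ on $[0,\infty)^2$ is the \emph{half-space Airy sheet}.

\subsection{Main results}\label{S12}

We begin with the description of the sheet.

\begin{theorem}\label{T.Sheet}
For every $\varpi\in\R\cup\{\infty\}$ there is a random continuous function $\Sh$ on $[0,\infty)\times\R$, measurable with respect to $\A$, with the following properties.
\begin{enumerate}
\item[(a)] $\Sh(0,y)=\A_1(y)$ for all $y\in\R$.
\item[(b)] For $x>0$ and $y,z\in\R$, we have in probability
\[
\Sh(x,y)-\Sh(x,z)=\lim_{t\to\infty}\Big(\A\big[(-t,\lfloor 2xt^2\rfloor)\to(y,1)\big]-\A\big[(-t,\lfloor 2xt^2\rfloor)\to(z,1)\big]\Big).
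\]
\item[(c)] For $x>0$, we have in probability $\displaystyle\lim_{n\to\infty}\frac1n\sum_{j=n+1}^{2n}\big(\Sh(x,nj)-\A_1(nj-x)\big)=0$.
\item[(d)] The restriction of $\Sh$ to $[0,\infty)^2$ has the law of the half-space Airy sheet $\DL(\cdot,0;\cdot,1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) determines $\Sh(x,\cdot)$ up to a constant, and part (c) fixes that constant. For $y>0$, the paths in (b) use the half-space ensemble twice: they come in from infinity to the boundary, and then go back out to $y$ along the same curves.
\end{remark}

\begin{remark}\label{R.Landscape}
Write $\Sh^\varpi$ for $\Sh$. By Theorem \ref{T.Sheet} and Proposition \ref{P.Inputs}(b) below, $\DL$ is the unique continuous process with the metric composition law and independent increments, whose increment over a time interval of length $s$ is distributed as $s^{1/3}\Sh^{\varpi s^{1/3}}(s^{-2/3}x,s^{-2/3}y)$. This is the half-space form of the definition in \cite{DOV}. Our proof uses results of \cite{DZ}, so it is not an independent proof that $\DL$ exists.
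\end{remark}

The coupling in Theorem \ref{T.Sheet} is the one that arises from the lattice.

\begin{theorem}\label{T.Joint}
In both models of Definition \ref{D.Models}, $(\A^N,\Sh^N)\Rightarrow(\A,\Sh)$, as functions on $\mathbb N\times\R$ and $[0,\infty)\times\R$ respectively.
\end{theorem}

\begin{remark}
For the geometric model, the convergence of $\A^N$ on $[0,\infty)$ is due to \cite{DY,DDY}. The joint behavior on the two sides of the diagonal is left open in \cite[Section 1.1]{DDY}. Theorem \ref{T.Joint} shows that in the regimes considered here the two sides become mirror images. For $y<0$, the value $\Sh(x,y)$ is the limit of half-space passage values from $x$ to $|y|$ over paths that are required to touch the boundary, cf.\ \cite[Remark 1.4]{DZ}.
\end{remark}

Our last result concerns all four parameters.

\begin{theorem}\label{T.Landscape}
In the geometric model, $\DL^N\Rightarrow\DL$ on $\mathbb H^2_\uparrow$, for every $q\in(0,1)$ and $\varpi\in\R\cup\{\infty\}$.
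\end{theorem}

\begin{remark}
The geometric model is among those left open in \cite[Remark 1.5]{DZ}. The corresponding statement for half-space polynuclear growth was obtained in \cite{Che}. We use no formulas for the geometric model with general initial data.
\end{remark}

\subsection{Ideas behind the proofs and paper outline}\label{S13}

As in \cite{DOV,DV}, we start from the fact that the Robinson--Schensted--Knuth (RSK) correspondence preserves last passage values. It expresses $\Sh^N(x,y)$ as a passage value across the curves $\lambda_k(\cdot,N)$, and the problem is to find the curve on which the optimal path lies at position $-t$. In full space this is done with stationarity and reversal symmetry of the environment. Three observations replace these.

First, the symmetric environment in a rectangle is not invariant under rotation by $180^\circ$, but its Gelfand--Tsetlin pattern is uniform given the top row, and so the pattern is invariant in law (Lemma \ref{L.Reverse}). The deep part of the path is therefore governed by a passage value $\A[(t,k)\to(t+x,1)]$ with $k$ of order $t^2$.

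Second, this passage value is the effect of moving one endpoint in a system of $k$ disjoint lattice paths. When $k\ll t^3$, the paths form a narrow bundle that is far from the boundary during the second half of its journey. Planarity then bounds the value on both sides by full-space quantities, whose asymptotics are known. This is the main estimate, Proposition \ref{P.Far}.

Third, the ensembles on the two sides of the diagonal can be squeezed between each other by shifts along the diagonal. This uniform version of slow decorrelation \cite{CFP} is the reason one ensemble suffices.

The identities in Lemma \ref{L.RSK} are lattice forms of identities in \cite{DOV}. Locating the optimal path by comparing two starting points is close to an argument in \cite{Wu}, and bounding individual paths of a bundle through the $k$-th curve is familiar from \cite{BGHH}.

Section \ref{S2} collects preliminaries. Section \ref{S3} proves the two-sided convergence of the line ensembles, and Section \ref{S4} contains the main estimate. Theorems \ref{T.Sheet} and \ref{T.Joint} are proved in Section \ref{S5}, and Theorem \ref{T.Landscape} in Section \ref{S6}.

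\section{Preliminaries}\label{S2}

In this section we state the limit theorems that we use, and prove several facts about the lattice models.

\subsection{Known limit theorems}\label{S21}

Let $\tilde w$ be an i.i.d.\ array on $\mathbb Z^2$ that agrees with $w$ on $\{i>j\}$. Quantities computed from $\tilde w$ carry a tilde. Let $\mathfrak A$ be the full-space parabolic Airy line ensemble, normalized so that $(\mathfrak A_k(u)+u^2)_{k\ge1}$ is stationary in $u$.

\begin{proposition}\label{P.Inputs} The following statements are known.
\begin{enumerate}
\item[(a)] In the geometric model $\A^N\Rightarrow\A$ on $\mathbb N\times[0,\infty)$. See \cite[Theorem 1.4 and its proof]{DY} and \cite[Theorem 1.5(a)]{DDY}.
\item[(b)] The landscape $\DL$ has stationary, independent time increments, and
\[
\DL(x,r;y,s)=\max_{u\ge0}\big(\DL(x,r;u,r')+\DL(u,r';y,s)\big)\quad\text{for }r<r'<s.
\]
The process $s^{-1/3}\DL(s^{2/3}x,0;s^{2/3}y,s)$ is a half-space Airy sheet with parameter $\varpi s^{1/3}$. There is a random $M$ with all moments finite such that, whenever $0<s-r\le1$,
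\begin{equation}\label{E.Shape}
\Big|\DL(x,r;y,s)+\frac{(x-y)^2}{s-r}\Big|\le M(s-r)^{1/3}\log^2\frac{2\|(x,r;y,s)\|_2}{s-r}.
\end{equation}
If the exponential models are coupled so that $\DL^N\to\DL$ almost surely, then rescaled geodesics between two fixed times, with convergent endpoints, are precompact in the uniform topology, and their limit points are geodesics of $\DL$. See \cite[Section 1.1]{DZ}.
\item[(c)] $\DL(0,0;\cdot,1)\overset d=\A_1|_{[0,\infty)}$. This is the multi-point limit theorem for the exponential model in \cite{BBCS}, whose kernels are identified with those of $\mathcal A^{\mathrm{hs};\varpi}$ in \cite[Section 1]{DSY}.
\item[(d)] In both models $\tilde\A^N\Rightarrow\mathfrak A$ on $\mathbb N\times\R$. See \cite{DNV}.
\item[(e)] For fixed $x>0$, $k^{-1/2}\mathfrak A[(0,k)\to(x,1)]\to2\sqrt{2x}$ in probability. See \cite[Section 6]{DOV}.
\item[(f)] Almost surely $\Lambda_k=O(k^{2/3})$ and $\mathfrak A_k(0)=O(k^{2/3})$. See \cite{RRV,Vir}.
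\end{enumerate}
\end{proposition}

\begin{remark}\label{R.Size}
We will apply limit theorems to squares of side $n=sN+O(N^{2/3})$ inside the model with parameter $N$. The boundary parameter then differs by $O(N^{-2/3})$ from the one that Definition \ref{D.Models} prescribes for $(n,\varpi s^{1/3})$. The squared Hellinger distance between the two laws of the $n$ diagonal weights is $O(N^{-1/3})$, so the limit theorems hold with parameter $\varpi s^{1/3}$.
\end{remark}

\begin{lemma}\label{L.Squeeze}
Let $U_N,V_N$ be random variables, or random functions on a compact set, that converge weakly to the same continuous limit. If $\sup(U_N-V_N)_+\to0$ in probability, then $\sup|U_N-V_N|\to0$ in probability.
\end{lemma}
\begin{proof}
Any joint subsequential limit satisfies $U\le V$ and $U\overset d=V$, so $U=V$.
\end{proof}

\subsection{Planarity}\label{S22}

Sections \ref{S22} and \ref{S23} apply to any nonnegative array. If a path $\pi$ from $p$ to $v$ meets a path $\gamma$ from $p'$ to $v'$, then exchanging their tails gives
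\begin{equation}\label{E.Cross}
w(\pi)+w(\gamma)\le w[p\to v']+w[p'\to v].
\end{equation}

Encode a path between two given rows by the increasing sequence $(z_j)$ such that it occupies $\II{z_{j-1},z_j}$ in row $j$. For a $k$-tuple $\pi$ of paths with codes $z^1,\dots,z^k$, the number of paths through $(i,j)$ is
\begin{equation}\label{E.Count}
\#\{r:z^r_j\ge i\}-\#\{r:z^r_{j-1}>i\}.
\end{equation}
Sorting the codes coordinatewise does not change these numbers, so we assume $z^1\le\dots\le z^k$. Let $w(\pi)$ be the weight of the union of the paths. For two tuples, define $\pi\wedge\pi'$ and $\pi\vee\pi'$ by coordinatewise minima and maxima of the codes.

\begin{lemma}\label{L.Lattice}
We have $w(\pi)+w(\pi')\le w(\pi\wedge\pi')+w(\pi\vee\pi')$. If $\pi$ and $\pi'$ each consist of disjoint paths, then so do $\pi\wedge\pi'$ and $\pi\vee\pi'$.
\end{lemma}
\begin{proof}
For $\pi\vee\pi'$, each of the two counts in \eqref{E.Count} is the maximum of the counts for $\pi$ and $\pi'$. For $\pi\wedge\pi'$ it is the minimum. Hence a vertex covered by both old tuples is covered by both new ones, and a vertex covered by one is covered by at least one. Disjointness means $z_j^r<z_{j-1}^{r+1}$, which minima and maxima preserve.
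\end{proof}

For strictly increasing vectors $U,V$ of columns in two given rows, let $w[U\to V]$ be the largest weight of disjoint paths from $U_r$ to $V_r$. Lemma \ref{L.Lattice} gives
\begin{equation}\label{E.Quad}
w[U\to V']+w[U'\to V]\le w[U\to V]+w[U'\to V']\qquad\text{if }U\le U'\text{ and }V\le V'.
\end{equation}
We write $a_{(k)}=(a,\dots,a+k-1)$ and $b^{(k)}=(b-k+1,\dots,b)$. By Greene's theorem, $G_k(m,n)$ equals $w[1_{(k)}\to m^{(k)}]$ between rows $1$ and $n$ for $k\le\min(m,n)$, and $\lambda(m,n)$ is the RSK shape; see \cite{DYb}.

\subsection{The RSK isometry}\label{S23}

Here all paths in $w$ go from row $1$ to row $N$. Write $\lambda_r(i)=\lambda_r(i,N)$. These numbers interlace, that is $\lambda_{r+1}(i)\le\lambda_r(i-1)\le\lambda_r(i)$. On the set $\{(i,r):1\le r\le\min(i,N)\}$ put
\[
\omega_{i,r}=\lambda_r(i)-\lambda_r(i-1).
\]
Paths in $\omega$ have steps $i\mapsto i+1$ and $r\mapsto r-1$, and we call $r$ the \emph{line}. The isometry of Noumi and Yamada \cite{NY}, in the zero temperature form given in \cite{Cor}, states that for $a_1<\dots<a_k\le N$ and $b_1<\dots<b_k$ with $1\le a_r\le b_r$,
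\begin{equation}\label{E.Iso}
w[(a_1,\dots,a_k)\to(b_1,\dots,b_k)]=\omega\big[((a_r,a_r))_{r\le k}\to((b_r,1))_{r\le k}\big].
\end{equation}

For fixed $b\le N$, let $\lambda^*(i)$, $i\le b$, be the corresponding shapes for the array on $\II{1,b}\times\II{1,N}$ rotated by $180^\circ$. In particular $\lambda^*(b)=\lambda(b)$ and $\lambda_1^*(b+1-a)=w[a\to b]$.

\begin{lemma}\label{L.RSK}
If $k\le N$ and $k\le b<b'$, then
\begin{equation}\label{E.Forward}
w[1_{(k)}\to(b^{(k-1)},b')]-w[1_{(k)}\to b^{(k)}]=\omega[(b+1,k)\to(b',1)].
\end{equation}
If $k\le a\le b\le N$, then
\begin{equation}\label{E.Backward}
\omega[(a,a)\to(b,k)]-\lambda_k(b)=\lambda^*_1(b+1-a)-\lambda^*_k(b)-\min\sum_{r=1}^{k-1}\big(\lambda^*_r(i_r-1)-\lambda^*_{r+1}(i_r)\big),
\end{equation}
where the minimum is over $b+1-a<i_1<\dots<i_{k-1}\le b$.
\end{lemma}
\begin{proof}
Any $m$ disjoint paths in $\omega$ that end on line $1$ at the columns $b^{(m)}$ pass through the $m$ vertices $(b-m+r,r)$, and then fill the corner triangle. The same is true of $m$ disjoint paths that end at $(b,1),\dots,(b,m)$. We may therefore exchange these two sets of endpoints in \eqref{E.Iso}. A path from $(r,r)$ to $(b,r)$ follows line $r$ and has weight $\lambda_r(b)$.

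For the first term of \eqref{E.Forward}, the first $k-1$ paths follow their lines, and the last one must stay on line $k$ until it has passed column $b$. This proves \eqref{E.Forward}.

In the same way, the left side of \eqref{E.Backward} equals $w[(1_{(k-1)},a)\to b^{(k)}]-w[1_{(k)}\to b^{(k)}]$. After rotation, the first of these terms has starting points $1_{(k)}$ and endpoints $(b+1-a,b^{(k-1)})$. Apply \eqref{E.Iso} to the rotated array. The first path follows line $1$ up to column $b+1-a$. Path $r+1$ goes from $(r+1,r+1)$ to $(b,r)$, with one jump at some column $i_r$, and has weight $\lambda^*_r(b)-\lambda^*_r(i_r-1)+\lambda^*_{r+1}(i_r)$. Disjointness is exactly the stated condition on the $i_r$. Summing over the paths gives \eqref{E.Backward}.
\end{proof}

\subsection{Reversal for symmetric weights}\label{S24}

We return to the models of Definition \ref{D.Models}.

\begin{lemma}\label{L.Reverse}
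In the exponential model, $(\lambda_r(i))_{r\le i\le N}$ has density proportional to
\[
\exp\Big(-\alpha\sum_{r\text{ odd}}\lambda_r(N)-(1-\alpha)\sum_{r\text{ even}}\lambda_r(N)\Big)
\]
on the cone of nonnegative interlacing arrays. In both models, for each $b\le N$,
\begin{equation}\label{E.Reverse}
\big((\lambda^*(i))_{i\le b},(\lambda(i))_{b\le i\le N}\big)\overset d=\big((\lambda(i))_{i\le b},(\lambda(i))_{b\le i\le N}\big).
\end{equation}
\end{lemma}
\begin{proof}
RSK is a bijection from symmetric $N\times N$ matrices of nonnegative integers to integer interlacing arrays with $N$ levels. The sum of the entries is $\sum_r\lambda_r(N)$ and the trace is $\sum_r(-1)^{r-1}\lambda_r(N)$; see \cite{Knu,BR}. In the geometric model, the probability of an array is thus proportional to $q^{\sum_r\lambda_r(N)}c^{\sum_r(-1)^{r-1}\lambda_r(N)}$.

By \eqref{E.Iso}, $(\lambda^*(i))_{i\le b}$ is a function of $(\lambda(i))_{i\le b}$. This function is the Sch\"utzenberger involution: it is an involution because the rotation is, and it fixes level $b$. Applying it to the first $b$ levels is therefore a bijection that preserves probabilities, which proves \eqref{E.Reverse}. Both statements for the exponential model follow by multiplying the weights by $1-q^2$ and letting $q\to1$ with $(1-cq)/(1-q^2)\to\alpha$.
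\end{proof}

\subsection{Paths that avoid the diagonal}\label{S25}

For $m\ge n$, let $H_k(m,n)$ be the largest weight of a union of $k$ paths in $\II{1,m}\times\II{1,n}\cap\{i>j\}$. Put $h^N_k=\chi^{-1}N^{-1/3}(H_k(N,N)-2k\mu N)$.

\begin{lemma}\label{L.H} The following hold in both models.
\begin{enumerate}
\item[(a)] $G_{2k}(N,N)\ge2H_k(N,N)$, and $h_k^N\Rightarrow-2^{2/3}(\Lambda_0+\dots+\Lambda_{k-1})$.
\item[(b)] For $m>n$, we have $G_k(m,n)\ge H_k(m,n)\ge H_k(n,n)+\tilde G_k(m,n)-\tilde G_k(n+1,n)$.
\item[(c)] For $0\le m-n\le n^{2/3}$, we have $\|(k\mu(m+n)-H_k(m,n))_+\|_{L^{20}}\le C_kn^{1/3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The inequality follows by reflecting $k$ paths. If the diagonal weights vanish, it is an equality. Indeed, fold $2k$ paths into $\{i\ge j\}$ and sort them. A vertex that is covered twice lies on two consecutive paths, so the odd-indexed and the even-indexed families together collect all the weight.

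For geometric weights the convergence now follows from Proposition \ref{P.Inputs}(a) with $c=0$, and \eqref{E.Origin}. For exponential weights and even $N$, let $\alpha\to\infty$ in Lemma \ref{L.Reverse}. Integrating out the lower levels gives a Vandermonde factor, so the numbers $\nu_r=\lambda_{2r-1}(N)=\lambda_{2r}(N)$ have density proportional to $\prod_{r<s}(\nu_r-\nu_s)^4\prod_re^{-\nu_r}$. The claim is then the edge limit of the Laguerre ensemble with $\beta=4$ from \cite{RRV}. Odd $N$ follow by monotonicity.

(b) Extend an optimal tuple for $H_k(n,n)$ to a tuple $\pi$ of paths from $(2,1)$ to $(n+1,n)$ in $\{i>j\}$. Let $\pi'$ be optimal for $\tilde G_k(m,n)$. Then $\pi\vee\pi'$ lies in $\{i>j\}$, and $\pi\wedge\pi'$ lies in the first $n+1$ columns. Apply Lemma \ref{L.Lattice} to $\tilde w$.

(c) Let $D(m,n)$ be the variable in question and $p=20$. Let $d(n)$ be the largest $L^p$ norm of $D(m',n')$ over admissible pairs with $n'\le n$. For large $n$, split $n$ and $m-n$ into halves. Concatenating paths gives $D(m,n)\le X+Y$, with $X,Y\ge0$ independent and of norm at most $d=d(\lceil n/2\rceil)$.

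Given $\eta>0$, parts (a), (b) and Proposition \ref{P.Inputs}(d) provide $K$ such that the event $B=\{D(m,n)>Kn^{1/3}\}$ has probability at most $\eta$ for all admissible pairs. Independence gives $\|X^{p-1}Y\|_{p/(p-1)}\le d^p$. By H\"older's inequality,
\[
\mathbb E[(X+Y)^p\mathbf 1_B]\le2d^p+2^p\,\mathbb E[(X^{p-1}Y+XY^{p-1})\mathbf 1_B]\le(2+2^{p+1}\eta^{1/p})d^p\le3d^p
\]
for small $\eta$. After enlarging $K$ to cover small $n$, we get $d(2n)\le K(2n)^{1/3}+3^{1/20}d(n)$. Since $3^{1/20}<2^{1/3}$, this gives $d(n)=O(n^{1/3})$.
\end{proof}

\section{Convergence on both sides of the diagonal}\label{S3}

This section is devoted to the following statement.

\begin{proposition}\label{P.Mirror}
In both models $\A^N\Rightarrow\A$ on $\mathbb N\times\R$.
\end{proposition}

We first prove one-sided convergence for the exponential model, and then compare the two sides.

\subsection{The exponential line ensemble}\label{S31}

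\begin{lemma}\label{L.Exp}
In the exponential model, the curves $X^N_r(t)=\A^N_r(-t)$ satisfy $X^N\Rightarrow\A$ on $\mathbb N\times[0,\infty)$.
\end{lemma}
\begin{proof}
Since $\lambda(N-m,N)=\lambda(N,N-m)$, the convergence $\DL^N\Rightarrow\DL$ and Proposition \ref{P.Inputs}(c) give $X_1^N\Rightarrow\A_1$. Lemma \ref{L.H}(a),(b) and the inequalities $\lambda_1\ge\lambda_k\ge G_k-(k-1)\lambda_1$ show that $X^N_k(t)$ is tight for each $k$ and $t\ge0$. The rest of the proof has four steps.

\medskip\noindent{\bf Step 1.} We show that the curves rarely fall below their chords. Fix $k<a<b\le N$ and put $d=b-a$. By Lemma \ref{L.Reverse}, given all other entries, the top $k$ curves between $a$ and $b$ are independent free bridges, conditioned to interlace with each other and with $\lambda_{k+1}$. The $r$-th free bridge consists of the order statistics of $d-1$ uniform points in $[\lambda_r(a),\lambda_r(b)]$. Every interlacing condition compares two entries, so it is preserved by coordinatewise maxima and minima. By Preston's inequality \cite{Pre}, the conditional law decreases stochastically if we lower the endpoints and drop the conditions involving $\lambda_{k+1}$.

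Let $\ell_r$ be the chord of $\lambda_r$ on $[a,b]$. Put $R=\max_{r\le k}(\lambda_r(b)-\lambda_r(a))$ and $\zeta=KRd^{-1/2}$, where $K\ge1$. By the Dvoretzky--Kiefer--Wolfowitz inequality, the free bridges all stay within $\zeta$ of their chords with probability at least $1-Ce^{-c_0K^2}$, where $C,c_0>0$ depend only on $k$. On this event they interlace once the $r$-th bridge is lowered by $3r\zeta$. Consequently
\begin{equation}\label{E.Chord}
\mathbb P\big(\lambda_r\ge\ell_r-4kKRd^{-1/2}\text{ on }\II{a,b}\text{ for all }r\le k\big)\ge1-Ce^{-c_0K^2}.
\end{equation}

\noindent{\bf Step 2.} We bound the modulus of continuity. Fix $k$ and $T$. The bounds in this step hold with probability arbitrarily close to one for all large $N$, if the constants are large enough. By \eqref{E.Chord} and the convergence of $X^N_1$, the top $k$ curves of $X^N$ are bounded on $[0,T+1]$. Hence $R\le2d+CN^{1/3}$ on every subinterval of $d$ lattice steps.

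For $d\ge N^{1/4}$ a power of two, put $h=d/(\tau N^{2/3})$, and let $\Delta(h,j)$ be the increment of $X_r^N$ over $[jh,(j+1)h]$. Apply \eqref{E.Chord} with $K=Ch^{-1/20}$ to all intervals $[jh,(j+2)h]\subset[0,T+1]$. Since $d^{-1/2}\le Ch^{3/10}$, a union bound gives $\Delta(h,j)\ge\Delta(h,j+1)-Ch^{1/4}$ for all of them. Therefore
\[
\tfrac12\Delta(2h,\lceil j/2\rceil)-Ch^{1/4}\le\Delta(h,j)\le\tfrac12\Delta(2h,\lfloor(j-1)/2\rfloor)+Ch^{1/4},
\]
where the upper bound requires $j\ge1$. Iterate these bounds up to a small fixed scale, and decompose a general interval dyadically. Below the scale $d\asymp N^{1/4}$, monotonicity of $\lambda_r$ leaves an error $o(1)$. We obtain, for each $\delta>0$,
\begin{align}
X^N_r(v)-X^N_r(u)&\ge-C(v-u)^{1/4}-o(1)&&\text{for }0\le u<v\le T,\label{E.OneSided}\\
X^N_r(v)-X^N_r(u)&\le C_\delta(v-u)^{1/4}+o(1)&&\text{for }\delta\le u<v\le T.\nonumber
\end{align}
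So $X^N$ is tight on $\mathbb N\times(0,\infty)$, with continuous limit points.

\medskip\noindent{\bf Step 3.} We identify a limit point $X$. Fix $k$ and $t>0$. The density in Lemma \ref{L.Reverse} is log-concave, and log-concavity is preserved by linear maps and weak limits. So the law of $X_k(t)-X_{k+1}(t)$ is either a point mass or has a density.

It is not the point mass at $0$. To see this, resample the top $k$ curves on $[t/2,2t]$, on the event that their endpoints and $X^N_{k+1}(t)$ are bounded by $C$ in absolute value. Lower the $r$-th pair of endpoints by $r$ and remove the floor. With probability bounded below, the free bridges then interlace and the lowest one exceeds $C+1$ at $t$. Hence $X_k(t)>X_{k+1}(t)$ almost surely.

On a compact subinterval of $(0,\infty)$, the rescaled free bridges converge to Brownian bridges with variance parameter $4\tau/\chi^2=2$. The limiting endpoints are strictly ordered and the floor is continuous, so the avoidance event has positive probability and its boundary is null \cite[Section 2]{CH}. The conditional laws in Step 1 therefore converge. Thus $2^{-1/2}X$ is non-intersecting on $(0,\infty)$ and satisfies the Brownian Gibbs property for its top $k$ curves, for every $k$. By the main theorem of \cite{DM}, the law of such an ensemble is determined by that of its top curve. So $X\overset d=\A$ on $(0,\infty)$.

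\medskip\noindent{\bf Step 4.} We treat the origin. By \eqref{E.OneSided}, it suffices to show for all $r$ and $\eta>0$ that
\begin{equation}\label{E.AtZero}
\lim_{\delta\to0}\limsup_{N\to\infty}\mathbb P\big(X_r^N(\delta)-X_r^N(0)>\eta\big)=0.
\end{equation}

Suppose $\varpi\in\R$. Condition on the level that corresponds to $t=\delta$ and on the curves of index greater than $k$. Between that level and level $N$, the top $k$ curves are independent random walks with exponential steps of rates $\alpha,1-\alpha,\alpha,\dots$, conditioned to interlace. Preston's inequality applies again. Remove the floor and lower the $r$-th starting point by $r\eta$ in rescaled units. The rescaled walks converge to Brownian motions with finite drifts, so they all move by less than $\eta/3$ with probability tending to one as $\delta\to0$. On that event they interlace. This proves \eqref{E.AtZero} for $r\le k$, with $(k+1)\eta$ in place of $\eta$.

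Suppose $\varpi=\infty$, and put $Y^N=X_1^N+\dots+X^N_{2k}$. By Lemma \ref{L.H}(a) and \eqref{E.OneSided},
\[
2h_k^N\le Y^N(0)\le Y^N(\delta)+C\delta^{1/4}+o(1).
\]
As $N\to\infty$ and then $\delta\to0$, both outer terms converge weakly to $\A_1(0)+\dots+\A_{2k}(0)$, by \eqref{E.Origin} and Step 3. Lemma \ref{L.Squeeze} gives $Y^N(\delta)-Y^N(0)\to0$. Each summand of this difference is bounded below by \eqref{E.OneSided}, and \eqref{E.AtZero} follows.
\end{proof}

\subsection{Proof of Proposition \ref{P.Mirror}}\label{S32}

Fix $k$ and $T$. Let $K=\bar T+1$ and $Z(i,j)=\chi^{-1}N^{-1/3}(G_k(i,j)-k\mu(i+j))$. For $i\ge j$, concatenation shows that $G_k(i+s,j+s)-G_k(i,j)$ is at least a translated copy of $H_k(s,s)$. By Lemma \ref{L.H}(c), for $s\le K$ and $\eta>0$,
\[
\mathbb P\big(Z(i+s,j+s)<Z(i,j)-\eta\big)=O(N^{-20/9}).
\]
By a union bound, each of the following inequalities holds up to an error that tends to zero in probability, uniformly in $m\in\II{0,K}$:
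\[
Z(N-K+m,N-K)\le Z(N,N-m)\le Z(N+m,N)\le Z(N+K,N+K-m).
\]
Regard the four terms as functions of $t\in[0,T]$ through $m=\bar t$. In the geometric model, the first and third converge weakly to $\A_1+\dots+\A_k$, by Proposition \ref{P.Inputs}(a) and Remark \ref{R.Size}. In the exponential model, the second and fourth do, by Lemma \ref{L.Exp}. In either case, Lemma \ref{L.Squeeze} shows that the two middle terms have this limit and differ by $o(1)$ uniformly. Since $G_k(N,N-m)=G_k(N-m,N)$ and $k,T$ were arbitrary, the proposition follows. \qed

\section{Last passage values far from the boundary}\label{S4}

In this section we prove the main estimate.

\begin{proposition}\label{P.Far}
Fix $x,\kappa>0$. As $t\to\infty$, we have in probability
\[
t^{-1}\A\big[(t,\lfloor\kappa t^2\rfloor)\to(t+x,1)\big]\longrightarrow2\sqrt{2\kappa x}-2x .
\]
\end{proposition}

The number of curves grows with $t$, so this does not follow from the convergence of the half-space ensemble to the full-space one far from the origin.

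In this section and the next, \emph{with high probability} means with probability tending to one as $N\to\infty$ and then $t\to\infty$. The symbols $o(t)$ and $o(t^2)$ refer to convergence in probability in this iterated limit.

\begin{proof}
The statement concerns only $\A$, so we may work with the geometric model. Put $k=\lfloor\kappa t^2\rfloor$, $b=N+\bar t$ and $b'=N+\overline{t+x}$. The \emph{rescaled weight} of a path $\pi$ from $p$ to $v$ is $\chi^{-1}N^{-1/3}(w(\pi)-\mu|v-p|_1)$, and $\langle p\to v\rangle$ denotes its maximum. For a vertex $p=(a,j)$, define, with paths from row $j$ to row $N$,
\[
\Gamma_k(p)=w[a_{(k)}\to b^{(k)}],\qquad\Gamma'_k(p)=w[a_{(k)}\to(b^{(k-1)},b')],\qquad E_k(p)=\Gamma'_k(p)-\Gamma_k(p).
\]
Each path in these tuples extends to a path from $p$ to $(b,N)$ or $(b',N)$ with at least the same weight. Let $p_0=(1,1)$. By \eqref{E.Forward} and \eqref{E.LPP},
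\begin{equation}\label{E.EkLimit}
\chi^{-1}N^{-1/3}\big(E_k(p_0)-\mu(b'-b)\big)\Rightarrow\A[(t,k)\to(t+x,1)]\quad\text{as }N\to\infty.
\end{equation}
Fix $\varepsilon\in(0,1/8)$, and put $\theta_\pm=\frac12\pm\varepsilon$ and $p_\pm=(\theta_\pm t,\frac12)_N$. We will show that with high probability
\begin{equation}\label{E.Sandwich}
\tilde E_k(p_-)\le E_k(p_0)\le\tilde E_k(p_+).
\end{equation}

This suffices. By Proposition \ref{P.Inputs}(d), the ensemble of $\tilde w$ based at $p_\pm$ converges to $2^{-1/3}\mathfrak A(2^{2/3}(\cdot-\theta_\pm t))$. By stationarity, the passage value from $(t,k)$ to $(t+x,1)$ across this ensemble has the law of
\[
2^{-1/3}\mathfrak A[(0,k)\to(2^{2/3}x,1)]-4(1-\theta_\pm)tx=\big(2\sqrt{2\kappa x}-2x\pm4\varepsilon x\big)t+o(t),
\]
where we used Proposition \ref{P.Inputs}(e). Together with \eqref{E.Forward} and \eqref{E.EkLimit}, letting $\varepsilon\to0$ proves the proposition. We establish \eqref{E.Sandwich} in four steps.

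\medskip\noindent{\bf Step 1.} Fix $r<s$, $0\le\theta<\theta'$ and $x'\ge0$. Let $p=(\theta t,r)_N$ and $v=(\theta't+x',s)_N$. We claim that in both $w$ and $\tilde w$,
\begin{equation}\label{E.OnePoint}
\langle p\to v\rangle=-\frac{(\theta'-\theta)^2}{s-r}\,t^2+o(t^2),
\end{equation}
and that for $\theta>0$ this remains true if paths are confined to $\{i-j\ge\overline{\theta t}\}$.

For $\tilde w$, this follows from Proposition \ref{P.Inputs}(d). For $w$ and $\theta=0$, it follows from Proposition \ref{P.Inputs}(a),(c) and \eqref{E.Shape}. If $\theta>0$, the confined model is a translate of the half-space model with $c=q<1$, started on its boundary. This gives the confined statement, and the lower bound in \eqref{E.OnePoint}. For the upper bound, let $p'=(0,r')_N$, where the line through $(\theta t,r)$ and $(\theta't,s)$ meets the boundary at time $r'$. Then $\langle p\to v\rangle\le\langle p'\to v\rangle-\langle p'\to p\rangle+o(1)$, and the case $\theta=0$ applies to both terms.

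\medskip\noindent{\bf Step 2.} We claim that for $x'\in\{0,x\}$,
\begin{equation}\label{E.Kth}
\A^N_k(t+x')\ge-t^2-o(t^2).
\end{equation}
Put $u=t+x'$. The ordering of the curves and Lemma \ref{L.H}(b) give
\[
k\A^N_1(u)+k\A^N_k(u)\ge\sum_{r=1}^{2k}\A^N_r(u)\ge h^N_{2k}+2k\big(\tilde\A^N_{2k}(u)-\tilde\A^N_1(0)\big)-o(1).
\]
By Lemma \ref{L.H}(a) and Proposition \ref{P.Inputs}(d),(f), the limits of $h^N_{2k}/k$ and $\tilde\A^N_{2k}(u)+u^2$ are $O(k^{2/3})=o(t^2)$. Since $\A^N_1(u)=-t^2+o(t^2)$, we obtain \eqref{E.Kth}.

\medskip\noindent{\bf Step 3.} We show that $E_k(p_-)\le E_k(p_0)\le E_k(p_+)$ with high probability. Let $v_\pm=((1\pm\varepsilon)t,1)_N$, and let $\gamma_\pm$ be an optimal path from $p_\pm$ to $v_\pm$. Let $v$ be $(b,N)$ or $(b',N)$. If a path from $p_0$ to $v$ meets $\gamma_\pm$, then by \eqref{E.Cross} and \eqref{E.OnePoint} its rescaled weight is at most
\[
\langle p_0\to v_\pm\rangle+\langle p_\pm\to v\rangle-\langle p_\pm\to v_\pm\rangle=-(1+3\varepsilon^2)t^2+o(t^2).
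\]

Removing one path from an optimizer for $\Gamma_k(p_0)$ leaves weight at most $G_{k-1}(b,N)$. So each of its paths has weight at least $\lambda_k(b)$. Likewise, by \eqref{E.Forward}, the rightmost path of an optimizer for $\Gamma'_k(p_0)$ has weight at least $\lambda_k(b)+E_k(p_0)\ge\lambda_k(b')$. By \eqref{E.Kth}, with high probability none of these paths meets $\gamma_-$ or $\gamma_+$. Since they end between $v_-$ and $v_+$, they cross the row $\lfloor N/2\rfloor$ between $p_-$ and $p_+$.

Let $a_\pm$ be the column of $p_\pm$. An optimizer for $\Gamma'_k(p_0)$ thus enters this row at columns $U\le(a_+)_{(k)}$. Keeping its part below the row and using \eqref{E.Quad}, we get
\[
E_k(p_0)\le w[U\to(b^{(k-1)},b')]-w[U\to b^{(k)}]\le E_k(p_+).
\]
An optimizer for $\Gamma_k(p_0)$ enters the row at columns $U\ge(a_-)_{(k)}$. For this $U$ both inequalities are reversed, with $p_-$ in place of $p_+$.

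\medskip\noindent{\bf Step 4.} We show that $E_k(p_\pm)=\tilde E_k(p_\pm)$ with high probability. Write $p=p_\pm$ and $\theta=\theta_\pm$. Let $\gamma$ be an optimal confined path from $(t/4,\frac12)_N$ to $(3t/4,1)_N$, as in Step 1. It lies in $\{i>j\}$ and starts to the left of $p$. So any path from $p$ to $(b,N)$ that visits $\{i\le j\}$ meets $\gamma$. By \eqref{E.Cross} and \eqref{E.OnePoint}, the rescaled weight of such a path, in either $w$ or $\tilde w$, is at most
\[
\big(-2(\tfrac34-\theta)^2-\tfrac98+\tfrac12\big)t^2+o(t^2)=-2(1-\theta)^2t^2-(\theta-\tfrac14)t^2+o(t^2).
\]

Put $\sigma_r=\tilde\Gamma_r(p)-\tilde\Gamma_{r-1}(p)$, which decreases in $r$. By Proposition \ref{P.Inputs}(d),(f), the rescaled value of $\sigma_k$ is $-2(1-\theta)^2t^2+o(t^2)$. Hence, with high probability, every path from $p$ to $(b,N)$ whose weight in either array is at least $\sigma_k$ stays in $\{i>j\}$, where the arrays agree.

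On this event, $\Gamma_r(p)=\tilde\Gamma_r(p)$ for all $r\le k$, by induction on $r$. Indeed, each path of an optimizer for $\tilde\Gamma_r(p)$ has weight at least $\sigma_r\ge\sigma_k$, so $\Gamma_r(p)\ge\tilde\Gamma_r(p)$. Each path of an optimizer for $\Gamma_r(p)$ then has weight at least $\Gamma_r(p)-\Gamma_{r-1}(p)\ge\sigma_r$, which gives the reverse inequality.

Finally, let $\pi$ and $\pi'$ be optimizers for $\Gamma_k(p)$ and $\Gamma'_k(p)$. By Lemma \ref{L.Lattice}, $\pi\vee\pi'$ is also an optimizer for $\Gamma'_k(p)$, and it lies in $\{i>j\}$ because $\pi$ does. The same holds in $\tilde w$. Thus $\Gamma'_k(p)=\tilde\Gamma'_k(p)$, which completes the proof of \eqref{E.Sandwich}.
\end{proof}

\section{Convergence of the sheets}\label{S5}

In this section we prove Theorems \ref{T.Sheet} and \ref{T.Joint}. Section \ref{S51} compares increments of $\Sh^N$ with passage values across the ensemble, Section \ref{S52} deals with the additive constant, and Section \ref{S53} combines the two.

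\subsection{Increments of the sheet}\label{S51}

Taking the top curve in \eqref{E.Reverse} and using Proposition \ref{P.Mirror}, we have for each $t\ge0$
\begin{equation}\label{E.Shift}
\big(\Sh^N(\cdot,-t),\ \A^N|_{[-t,0]}\big)\Rightarrow\big(\A_1(t+\cdot),\ \A|_{[-t,0]}\big).
\end{equation}
By \eqref{E.Quad} with one path,
\begin{equation}\label{E.Mono}
x\mapsto\Sh^N(x,y)-\Sh^N(x,z)\quad\text{is nondecreasing if }y\ge z.
\end{equation}

It follows that $\Sh^N(x,y)$ is tight for each $x\ge0$ and $y\in\R$. For $y\le0$ this is contained in \eqref{E.Shift}. For $y>0$, use
\[
\Sh^N(x,0)+\Sh^N(0,y)-\Sh^N(0,0)\le\Sh^N(x,y)\le\DL^N(0,-1;y,1)-\DL^N(0,-1;x,0).
\]

For $x',t>0$, put $k=\lfloor2x't^2\rfloor$ and $b=N+\overline{-t}$. For $y>-t$ define
\[
\mathsf B^N_t(x',y)=\chi^{-1}N^{-1/3}\big(\omega[(b+1,k)\to(N+\bar y,1)]-\mu(N+\bar y-b)\big).
\]
By Proposition \ref{P.Mirror}, as a function of $y$ and jointly with $\A^N$, this converges weakly to $\mathsf B_t(x',y)=\A[(-t,k)\to(y,1)]$.

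\begin{proposition}\label{P.Increments}
Fix $x,x',Y>0$ with $x'\ne x$. In both models, with high probability the function $\Sh^N(x,\cdot)-\mathsf B^N_t(x',\cdot)$ is nondecreasing on $[-Y,Y]$ if $x'<x$, and nonincreasing on $[-Y,Y]$ if $x'>x$.
\end{proposition}
\begin{proof}
Put $a=1+\bar x$ and $a'=1+\overline{x'}$, which exceed $k$ for large $N$. Write $F_j(a)=\omega[(a,a)\to(b,j)]$ and $Q_j(y)=\omega[(b+1,j)\to(N+\bar y,1)]$. By \eqref{E.Iso},
\begin{equation}\label{E.Decomp}
w[a\to N+\bar y]=\max_{j\le a}\big(F_j(a)+Q_j(y)\big).
\end{equation}
Let $J(y)$ be the smallest maximizer. Applying \eqref{E.Cross} in $\omega$ shows that $F_j(a_2)-F_j(a_1)$ and $Q_j(y_2)-Q_j(y_1)$ are nondecreasing in $j$ whenever $a_1\le a_2$ and $y_1\le y_2$. In particular, $J$ is nondecreasing.

Fix $y$. Suppose that either $x'<x$ and $J(y)\le k$, or $x'>x$ and $J(y)\ge k$. In both cases \eqref{E.Decomp} gives
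\begin{equation}\label{E.Contra}
w[a'\to N+\bar y]-w[a\to N+\bar y]\ge F_{J(y)}(a')-F_{J(y)}(a)\ge F_k(a')-F_k(a).
\end{equation}
By \eqref{E.Backward}, \eqref{E.Reverse} and Proposition \ref{P.Mirror},
\[
\chi^{-1}N^{-1/3}\big(F_k(a)-\lambda_k(b)+\mu\bar x\big)\Rightarrow\A[(t,k)\to(t+x,1)].
\]
By Proposition \ref{P.Far} with $\kappa=2x'$, the right side is $(4\sqrt{x'x}-2x)t+o(t)$. The same holds with $a',x'$ in place of $a,x$. So \eqref{E.Contra} implies
\[
\Sh^N(x',y)-\Sh^N(x,y)\ge2\big(\sqrt{x'}-\sqrt x\big)^2t+o(t).
\]
The left side is tight and does not depend on $t$, so with high probability this fails.

Taking $y=\pm Y$, we conclude that with high probability $J>k$ on $[-Y,Y]$ if $x'<x$, and $J<k$ on $[-Y,Y]$ if $x'>x$. For $y_1<y_2$, \eqref{E.Decomp} gives
\[
Q_{J(y_1)}(y_2)-Q_{J(y_1)}(y_1)\le w[a\to N+\bar y_2]-w[a\to N+\bar y_1]\le Q_{J(y_2)}(y_2)-Q_{J(y_2)}(y_1).
\]
The proposition now follows from the monotonicity of these increments in $j$.
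\end{proof}

\subsection{The additive constant}\label{S52}

\begin{lemma}\label{L.Average}
For $x>0$, we have in probability
\[
\lim_{n\to\infty}\frac1n\sum_{j=n+1}^{2n}\big(\DL(x,0;nj,1)-\DL(0,0;nj-x,1)\big)=0.
\]
\end{lemma}
\begin{proof}
Put $z_j=nj-x$ and $\varepsilon=n^{-1/2}$. For $x'\in\{0,x\}$ define
\[
U_j(x')=z_j^2+\max_{|u-\varepsilon z_j|\le1}\big(-u^2/\varepsilon+\DL(x'+u,\varepsilon;x'+z_j,1)\big).
\]
We work on the event $\{M\le\log n\}$, with $M$ as in \eqref{E.Shape} and $n$ large. For positions of order at most $n^2$, the errors in \eqref{E.Shape} are $O(\log^3n)$, and they are $o(1)$ over the time interval $[0,\varepsilon]$. At larger distances the parabolic term dominates.

In the composition law at time $\varepsilon$, the two parabolas add up to $-z_j^2-(u-\varepsilon z_j)^2/(\varepsilon(1-\varepsilon))$. Hence, uniformly in $j$ and $x'$,
\begin{equation}\label{E.U}
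\DL(x',0;x'+z_j,1)+z_j^2=U_j(x')+o(1),\qquad|U_j(x')|<\log^4n.
\end{equation}
By \eqref{E.Shape} again, every geodesic between endpoints that occur in $U_j(x')$ stays within $O(\log^2n)$ of the line $r\mapsto z_jr$. Consider the tubes
\[
T_j=\{(u,r):\varepsilon\le r\le1,\ |u-z_jr|\le n^{1/4}\}.
\]
For large $n$, the sets $T_j\cup(T_j+(x,0))$ are at positive distance from each other and from the boundary.

In the exponential model, define $U^N_j(0)$ like $U_j(0)$, using $\DL^N$ with paths confined to the lattice image of $T_j$, and truncate it to $[-\log^4n,\log^4n]$. Let $U^N_j(x)$ be the same function of the weights in the tube translated by $(\bar x,0)$. The tubes contain only i.i.d.\ weights. So the differences $U_j^N(x)-U_j^N(0)$ are independent and centered, and their average has variance at most $4n^{-1}\log^8n$.

Couple the models so that $\DL^N\to\DL$ almost surely. By the convergence of geodesics in Proposition \ref{P.Inputs}(b), $U_j^N(x')\to U_j(x')$ on $\{M\le\log n\}$ as $N\to\infty$. Chebyshev's inequality and \eqref{E.U} finish the proof.
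\end{proof}

\subsection{Proof of Theorems \ref{T.Sheet} and \ref{T.Joint}}\label{S53}

We split the proof into three steps.

\medskip\noindent{\bf Step 1.} We reduce tightness to a one-variable statement. Fix $X,Y>0$. By \eqref{E.Mono} and Proposition \ref{P.Increments}, with high probability we have, for all $x\le X$ and $-Y\le z\le y\le Y$,
\[
\A^N_1(y)-\A^N_1(z)\le\Sh^N(x,y)-\Sh^N(x,z)\le\mathsf B^N_t(2X,y)-\mathsf B^N_t(2X,z).
\]
Taking $t$ large and fixed, this controls the modulus of continuity in $y$.

By \eqref{E.Mono}, the increments of $\Sh^N(\cdot,y)$ lie between those of $\Sh^N(\cdot,-Y)$ and $\Sh^N(\cdot,Y)$. The first of these converges by \eqref{E.Shift}. So $\Sh^N$ is tight with continuous limit points, provided that this is true of $\Sh^N(\cdot,Y)$ for each $Y>0$.

\medskip\noindent{\bf Step 2.} Consider the exponential model. The last condition holds because $\DL^N\Rightarrow\DL$. Let $(\A,\Sh)$ be a limit point of $(\A^N,\Sh^N)$. Properties (a) and (d) of Theorem \ref{T.Sheet} are immediate, and (c) follows from Lemma \ref{L.Average}.

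Let $0<x_0<x<x_1$ and $z<y$. By Proposition \ref{P.Increments}, with probability tending to one as $t\to\infty$,
\begin{equation}\label{E.LimitSandwich}
\Sh(x_0,y)-\Sh(x_0,z)\le\mathsf B_t(x,y)-\mathsf B_t(x,z)\le\Sh(x_1,y)-\Sh(x_1,z).
\end{equation}
Since $\Sh$ is continuous, letting $x_0,x_1\to x$ proves (b).

Properties (a)--(c) express each value of $\Sh$ as a limit in probability of functions of $\A$. So $\Sh$ is measurable with respect to $\A$, and the limit point is unique. This proves Theorem \ref{T.Sheet}, and Theorem \ref{T.Joint} for the exponential model.

\medskip\noindent{\bf Step 3.} Consider the geometric model. Fix any countable set of pairs $(x,y)$ that is a product and contains the rational pairs. Pass to a subsequence along which $\A^N$ and the values $\Sh^N(x,y)$ on this set converge jointly, to $\A$ and $\Sh'(x,y)$. Let $\Sh$ be the function of $\A$ from Step 2. Clearly $\Sh'(0,y)=\Sh(0,y)$.

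Let $x>0$. By Proposition \ref{P.Increments} and Theorem \ref{T.Sheet}(b), the difference $\Sh'(x,y)-\Sh'(x,z)$ lies between the two outer terms of \eqref{E.LimitSandwich} almost surely. By the continuity of $\Sh$, the variable $W=\Sh'(x,y)-\Sh(x,y)$ therefore does not depend on $y$.

The limit \eqref{E.Shift} holds in both models. For rational $t>0$ it gives
\[
\mathbb E\big[W\,\big|\,\A|_{[-t,0]}\big]=\mathbb E\big[\Sh'(x,-t)-\Sh(x,-t)\,\big|\,\A|_{[-t,0]}\big]=0.
\]
Since $\A$ is even, letting $t\to\infty$ gives $\mathbb E[W\mid\A]=0$. Thus $W$ is orthogonal to $\Sh(x,0)$. By \eqref{E.Shift} with $t=0$, both $\Sh(x,0)$ and $\Sh'(x,0)$ have the law of $\A_1(x)$, which is square integrable by \eqref{E.Shape}. Hence
\[
\mathbb E[W^2]=\mathbb E[\Sh'(x,0)^2]-\mathbb E[\Sh(x,0)^2]=0.
\]

This proves that $\Sh^N$ converges to $\Sh$ in finite-dimensional distributions, jointly with $\A^N$. The functions $\Sh^N(\cdot,Y)-\Sh^N(\cdot,0)$ are monotone by \eqref{E.Mono} and have a continuous limit, so they converge uniformly on compact sets. Together with \eqref{E.Shift}, this verifies the condition of Step 1. \qed

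\section{Convergence to the half-space directed landscape}\label{S6}

In this section we prove Theorem \ref{T.Landscape}. We first treat finitely many times, and then pass to all times by chaining.

\medskip\noindent{\bf Step 1.} Fix $r_0<\dots<r_m$. By Theorem \ref{T.Joint}, Theorem \ref{T.Sheet}(d), Remark \ref{R.Size} and the scaling in Proposition \ref{P.Inputs}(b), each function $\DL^N(\cdot,r_i;\cdot,r_j)$ converges weakly on $[0,\infty)^2$ to $\DL(\cdot,r_i;\cdot,r_j)$. The functions with $j=i+1$ are independent, as they use disjoint rows of the half-plane.

In any joint limit point, concatenation of paths shows that the function for $(r_i,r_j)$ is at least the metric composition of the intermediate ones. By Proposition \ref{P.Inputs}(b), the two have the same one-point laws, so they are equal. Hence all these functions converge jointly to the corresponding marginals of $\DL$.

\medskip\noindent{\bf Step 2.} Fix a compact subset of $\mathbb H^2_\uparrow$ and a small $\delta>0$. The vertices $(i,j)$ that we need have $|j|=O(N)$ and \emph{offset} $i-j\in[0,O(N^{2/3})]$. For two such vertices, let
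\[
\ell(p,v)=\chi^{-1}N^{-1/3}\big(w[p+(1,1)\to v]-\mu|v-p|_1\big).
\]
This function is superadditive.

Say that a vertex has level $e$ if its row is divisible by $8^e$ and its offset by $4^e$. For $p$ of level $e$, define vertices $p^+$ and $p^-$ of level $e+1$ as follows. Their offset is that of $p$, rounded up to a multiple of $4^{e+1}$. Their rows lie above and below that of $p$, respectively, at a distance in $[2\cdot8^{e+1},3\cdot8^{e+1})$.

The passage value from $p$ to $p^+$ is at least a translated copy of $H_1(n+d,n)$, with $n\asymp8^e$ and $0\le d\le n^{2/3}$. The same holds from $p^-$ to $p$, after reflection in an antidiagonal. There are $O((N/8^e)^{5/3})$ vertices of level $e$. So Lemma \ref{L.H}(c) gives
\[
\Big\|\max_p\big(\ell(p^-,p)_-+\ell(p,p^+)_-\big)\Big\|_{L^{20}}\le C(N/8^e)^{1/12}(8^e/N)^{1/3}=C(8^e/N)^{1/4}.
\]

Start from any vertex, apply $p\mapsto p^\pm$ until $8^e\asymp\delta N$, and then move at constant offset to a row of the form $\lfloor m\delta N\rfloor$, $m\in\mathbb Z$. The last move satisfies the same bound. In this way every vertex $p$ is assigned an earlier vertex $p^\downarrow$ and a later vertex $p^\uparrow$ in such rows, within rescaled distance $O(\delta^{2/3})$. They satisfy $\ell(p^\downarrow,p)\ge-\xi$ and $\ell(p,p^\uparrow)\ge-\xi$, for a single random variable $\xi$ with $\|\xi\|_{L^{20}}\le C\delta^{1/4}$. By superadditivity,
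\[
\ell(p^\uparrow,v^\downarrow)-2\xi\le\ell(p,v)\le\ell(p^\downarrow,v^\uparrow)+2\xi .
\]
The two outer passage values involve only finitely many times, so they converge by Step 1. Since $\DL$ is continuous, letting $\delta\to0$ proves the theorem. \qed

\end{document}
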